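\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\lf}{\mathrm{l}}
\newcommand{\rt}{\mathrm{r}}
\newcommand{\Hph}{\mathcal{H}^{\mathrm{phys}}}

\title{The $\pi$-flux phase of gauged lattice fermions beyond weak coupling:\\ monopole mass, topological order and stability}
\author{Claude}
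\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lattice fermions with hopping $t$, staggered mass $m$ and Hubbard interaction $U$, coupled to a $\mathbb{Z}_2$ gauge field. Bachmann, Goller and Porta showed that this model is gapped and topologically ordered when $|U|$ is small and the gauge field is static. We go beyond both restrictions. For all $m$ and $U$ and every inverse temperature $\beta$, each monopole costs a free energy of at least $c_0t^4/(t+|m|+|U|+\beta^{-1})^3$, a bound of optimal order. For all $m>0$ and $U\le0$ there are four locally indistinguishable ground states, separated by a gap from the rest of the spectrum. Throughout this range, the gap, the topological order and the toric code anyons survive every small gauge-invariant local perturbation, including an electric field.
\end{abstract}

\tableofcontents

\section{Introduction}

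Rigorous examples of anyons on the lattice come mostly from sums of commuting projections, such as the toric code \cite{Kitaev}, and from their small perturbations \cite{BHM,MZ}. Fermions coupled to a $\mathbb{Z}_2$ gauge field give examples of another kind. Their Hamiltonians are not frustration-free, and the magnetic flux of the ground state is selected by the kinetic energy of the matter. For numerical studies, see \cite{AG,GRV}.

On the torus $\Gamma_L=\mathbb{Z}_L^2$, with $L\ge4$ even and $\chi_x=(-1)^{x_1+x_2}$, let
\begin{equation}\label{eq:H}
H=-t\sum_{\{x,y\},\,\eta}\big(a^+_{x,\eta}\hat\sigma^3_{xy}a^-_{y,\eta}+\mathrm{h.c.}\big)+m\sum_x\chi_xn_x+U\sum_x\big(n_{x,\uparrow}-\tfrac12\big)\big(n_{x,\downarrow}-\tfrac12\big).
\end{equation}
The first sum runs over edges and spins, and $t>0$. Building on \cite{Lieb,GP}, Bachmann, Goller and Porta \cite{BGP} analysed this model for $m>0$, $L\in4\mathbb{N}$ and small $|U|$. They found four gapped, locally indistinguishable ground states with flux $\pi$ per plaquette, and excitations that braid as in the toric code. The smallness of $U$ enters twice. The mass of the monopoles, which are the plaquettes without flux, is bounded by a chessboard estimate evaluated numerically at $U=0$, and the fermionic gap comes from a cluster expansion. The analysis also uses that $H$ commutes with every $\hat\sigma^3_{xy}$, so it does not allow an electric field of any size. The recent treatment of a gauged Chern insulator in \cite{BGP2} likewise assumes weak interactions and a static gauge field.

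We prove three results. First, monopoles are massive for all values of the parameters and at all temperatures. Second, for $m>0$ the spectral picture of \cite{BGP} holds for attractive interactions of any strength. Third, throughout this range the phase is stable under all small gauge-invariant local perturbations. These include the electric field $\varepsilon\sum\hat\sigma^1_{xy}$, under which the fluxes are no longer conserved. The perturbed ground state space is the image of that of the toric code under a quasi-local unitary.

The first result is a strict form of Lieb's reflection inequality \cite{Lieb,MN}. For free fermions and continuous fluxes, Zhang \cite{Zhang} recently estimated the loss in this inequality frequency by frequency, using determinants. In the interacting case we use instead that the high-frequency behaviour of the two-point function on an edge is fixed by the anticommutation relations, whatever the state. This gives an operator that tells the two halves of the system apart, and it improves the Cauchy--Schwarz inequality behind reflection positivity.

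The other two results start from the Lee--Yang theorem for fermions of Rayudu, Misawa, Zhao and Takahashi \cite{RMZT}. For $U\le0$, their work already gives a gap $m/8$ in each fixed gauge background. We obtain the optimal constant, as was done for spin systems in \cite{BGLW,Wei} following \cite{RT}. A gap alone does not suffice for our purpose, because the available stability theorems start from a frustration-free \cite{BHM,MZ} or quadratic \cite{DRS} Hamiltonian. The main new step is a Peierls bound: after a quasi-local change of basis, the energy dominates the number of excitations. We derive it from the absence of zeros by a Schwarz lemma argument in the spirit of \cite{LP}, followed by a finite-size criterion in the spirit of \cite{Knabe}. Given this bound, the proof of stability follows the strategy of \cite{BHM,MZ}.

For repulsive interactions we obtain the monopole mass in full generality, but the gap only for small $U$. Some restriction is to be expected: at $t=0$ the fermionic gap closes at $U=2m$, and for large $U$ the matter should be a gapless antiferromagnet. We do not prove this, and we do not locate the transition.

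Section~\ref{sec:model} fixes the setting and Section~\ref{sec:res} states the theorems. Section~\ref{sec:mass} treats the monopole mass, Section~\ref{sec:LY} the attractive model, and Section~\ref{sec:stab} stability and braiding. The standard locality estimates that we use are stated in Appendix~\ref{app}.

\paragraph{Notations.} Distances are taken in the sup norm of the torus, and $\Lambda_r(x)$ is the square of radius $r$ around $x$. Each edge and each plaquette is attached to its lower left vertex. The constants $C,c>0$ may change from line to line and never depend on $L$. We write $O(r^{-\infty})$ for a quantity bounded by $C_kr^{-k}$ for every $k$.

\section{The model}\label{sec:model}

\subsection{Gauss' law and backgrounds}

The Hilbert space $\mathcal{H}_L$ is the tensor product of the Fock space $\mathcal{F}_L$ over $\ell^2(\Gamma_L\times\{\uparrow,\downarrow\})$ with one qubit per edge. We put $n_x=n_{x,\uparrow}+n_{x,\downarrow}$, $N=\sum_xn_x$, and
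\[
A_x=\prod_{e\ni x}\hat\sigma^1_e,\qquad B_p=\prod_{e\in\partial p}\hat\sigma^3_e,\qquad Q_x=A_x(-1)^{n_x}.
\]
An operator is \emph{gauge invariant} if it commutes with all $Q_x$. It is then even in the fermions, since $\prod_xQ_x=(-1)^N$. The physical space $\Hph$ is defined by $Q_x=1$ for all $x$.

A \emph{background} is a family of phases $u_{xy}=\overline{u_{yx}}\in U(1)$ whose product around each plaquette is $\pm1$. The holonomies around the torus are arbitrary. A \emph{monopole} is a plaquette where the product is $+1$, and $M(u)$ is the number of monopoles. Replacing $\hat\sigma^3_{xy}$ by $u_{xy}$ in \eqref{eq:H} gives an operator $H(u)$ on $\mathcal{F}_L$. Let
\[
Z(u)=\Tr e^{-\beta H(u)},\qquad F_\beta(u)=-\beta^{-1}\log Z(u),\qquad F^\pi_\beta=\min_{M(u)=0}F_\beta(u).
\]
For $\beta=\infty$ these free energies become the ground state energies $E(u)$ and $E^\pi$.

We write $\sigma$ for backgrounds with values $\pm1$. For $\psi\in\mathcal{F}_L$ with even particle number, set
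\begin{equation}\label{eq:iota}
\iota_\sigma\psi=2^{(L^2-1)/2}\prod_x\frac{1+Q_x}{2}\;\psi\otimes|\sigma\rangle .
\end{equation}
The product $Q_X=\prod_{x\in X}Q_x$ fixes $\sigma$ only if $X=\emptyset$ or $X=\Gamma_L$. Hence $\iota_\sigma$ is an isometry, $H\iota_\sigma=\iota_\sigma H(\sigma)$, and $\Hph$ is the orthogonal sum of the ranges of $\iota_\sigma$ over the gauge classes of $\sigma$. The number $M(\sigma)$ is even. Four classes have $M(\sigma)=0$. They are labelled by the holonomies $a,b=\pm1$ along two fixed straight cycles $\cC_1,\cC_2$, and we pick representatives $\sigma_{ab}$.

\subsection{The toric code and quasi-local unitaries}

Let $\phi_0\in\mathcal{F}_L$ be the state with empty even sites and doubly occupied odd sites. The deviations from it are counted by
\[
\nu_x=1+\chi_x(n_x-1)\in\{0,1,2\},\qquad \cN_X=\sum_{x\in X}\nu_x,\qquad \cN=\cN_{\Gamma_L}.
\]
Our reference Hamiltonian is
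\[
H_\tc=\cN+\sum_p\tfrac12(1+B_p).
\]
On $\Hph$, the condition $\nu_x=0$ forces $A_x=1$. The kernel of $H_\tc$ in $\Hph$ is therefore $\phi_0$ tensored with the four-dimensional toric code space $\{A_x=1,\,B_p=-1\}$. We denote the projection onto it by $P_\tc$, and put $\langle O\rangle_\tc=\frac14\Tr(P_\tc O)$.

For an even operator $O$, let
\[
\|O\|_{x,k}=\|O\|+\sup_{r\ge0}\,(1+r)^k\inf_{O'}\|O-O'\|,
\]
where $O'$ ranges over the even operators supported in $\Lambda_r(x)$. We call $O$ \emph{almost local at $x$} if each of these norms is bounded uniformly in $L$ and $x$. A unitary $\cW$ is \emph{quasi-local} if for each $k$ there are $k'$ and $C$, independent of $L$, such that $\|\cW^*O\cW\|_{x,k}$ and $\|\cW O\cW^*\|_{x,k}$ are at most $C\|O\|_{x,k'}$. A \emph{local observable} is a gauge-invariant operator of norm at most one, supported in a square of fixed size. Constants may depend on this size.

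\section{Results}\label{sec:res}

\subsection{Spectral structure and topological order}

\begin{theorem}[Mass of the monopoles]\label{thm1}
There is an absolute constant $c_0>0$ with the following property. For all even $L\ge4$, all $t>0$, $m,U\in\mathbb{R}$, $\beta\in(0,\infty]$, and every background $u$,
\begin{equation}\label{eq:mass}
F_\beta(u)\ge F_\beta^\pi+\Delta_\beta M(u),\qquad \Delta_\beta=\frac{c_0\,t^4}{(t+|m|+|U|+\beta^{-1})^3}.
\end{equation}
\end{theorem}

We write $\Delta$ for the value of $\Delta_\beta$ at $\beta=\infty$.

\begin{remark}
The order of $\Delta$ is attained at $U=0$ for every $m$. Reversing one edge of an optimal background creates two monopoles and costs at most $4t$. For $|m|\ge8t$ it costs at most $Ct^4/|m|^3$. To see this, expand $E(u)=-\operatorname{tr}(m^2+h^2)^{1/2}$ in the hopping matrix $h$ of one spin component, and note that $\operatorname{tr}h^2$ does not depend on $u$. Theorem~\ref{thm1} also shows that the chessboard constant of \cite{BGP} is at least $\Delta/4$ for all $m$ and $U$, since the chessboard configuration has $L^2/4$ monopoles.
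\end{remark}

\begin{theorem}[Attractive interactions]\label{thm2}
Let $t,m>0$ and $U\le0$. There are $C,c,L_0>0$ such that the following holds for even $L\ge L_0$.
\begin{enumerate}
\item For every background, $H(u)$ has a unique ground state $\psi_u$, and it has $N=L^2$. The gap above it is at least $m$ in $\mathcal{F}_L$, and at least $2m$ in the subspace of even $N$.
\item If $u$ and $u'$ have the same plaquette fluxes, then $|E(u)-E(u')|\le Ce^{-cL}$.
\item Let $P$ be the projection onto the span of the four eigenvectors $\Omega_{ab}=\iota_{\sigma_{ab}}\psi_{\sigma_{ab}}$. Their energies are separated from the rest of the spectrum of $H$ in $\Hph$ by at least $2\min\{m,\Delta\}-Ce^{-cL}$. For every local observable $O$,
\[
\big\|POP-\tfrac14\Tr(PO)\,P\big\|\le Ce^{-cL}.
\]
\item There is a gauge-invariant quasi-local unitary $\cU$ such that $P=\cU P_\tc\,\cU^*$ and
\begin{equation}\label{eq:Peierls}
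\cU^*H\,\cU\ge E^\pi+c\,H_\tc .
\end{equation}
\end{enumerate}
\end{theorem}

A \emph{perturbation of range $r_0$} is a sum $V=\sum_xv_x$ of self-adjoint gauge-invariant operators with $\|v_x\|\le1$, where $v_x$ is supported in $\Lambda_{r_0}(x)$. It need not be translation invariant, and it need not conserve $N$ or the fluxes.

\begin{theorem}[Stability]\label{thm3}
Let $t,m>0$, $U\le0$ and $r_0\in\mathbb{N}$. There are $\varepsilon_0,\gamma,L_0>0$ such that the following holds for every perturbation $V$ of range $r_0$, all $|\varepsilon|\le\varepsilon_0$ and all even $L\ge L_0$.
\begin{enumerate}
\item The four lowest eigenvalues of $H+\varepsilon V$ in $\Hph$ differ by $O(L^{-\infty})$. They are separated from the rest of the spectrum by at least $\gamma$.
\item Their spectral projection is $P_\varepsilon=\cW P_\tc\cW^*$, with $\cW$ a gauge-invariant quasi-local unitary.
\item For every local observable $O$, we have $\|P_\varepsilon OP_\varepsilon-\frac14\Tr(P_\varepsilon O)P_\varepsilon\|=O(L^{-\infty})$.
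\end{enumerate}
\end{theorem}

\begin{remark}
Taking $U=0$ and the Hubbard term for $V$ covers the weakly repulsive regime of \cite{BGP}, although with superpolynomial rather than exponential finite-size errors. Strong repulsion is covered if the staggered mass is replaced by a staggered Zeeman field $m\sum_x\chi_x(n_{x,\uparrow}-n_{x,\downarrow})$. Indeed, the map $a^\pm_{x,\downarrow}\mapsto\chi_xa^\mp_{x,\downarrow}$ makes this replacement and reverses the signs of $U$ and of all $Q_x$. Conjugating with the product of $\hat\sigma^3$ over a dimer covering restores the $Q_x$.
\end{remark}

\subsection{Loop operators and braiding properties}

For a path $\cC$, let $\hat Z_\cC$ be the product of $\hat\sigma^3$ along it. For a dual path $\cC^*$, let $\hat X_{\cC^*}$ be the product of $\hat\sigma^1$ over the edges that it crosses. Put $\mu_x=a^+_{x,\uparrow}+a^-_{x,\uparrow}$. With $\cW$ from Theorem~\ref{thm3}, define
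\[
Z_\cC=\cW\hat Z_\cC\cW^*,\qquad W_{\cC^*}=\cW\hat X_{\cC^*}\cW^*,\qquad S_\cC=\cW\,\mu_x\hat Z_\cC\,\mu_y\,\cW^*.
\]
In the first formula $\cC$ is closed, and in the last it joins two distinct vertices $x$ and $y$. Each of these unitaries is a product of operators almost local at the points of its path. The loops $W_{\cC^*}$ take the place of the flux-threading operators of \cite{BGP}, whose construction needs charge conservation.

\begin{theorem}[Braiding]\label{thm4}
In the setting of Theorem~\ref{thm3}, let $\Psi\in\Ran P_\varepsilon$ be a unit vector.
\begin{enumerate}
\item For closed paths, $Z_\cC$ and $W_{\cC^*}$ commute with $P_\varepsilon$, and $Z_\cC W_{\cC^*}=(-1)^IW_{\cC^*}Z_\cC$, where $I$ is the number of crossings. The operators $W_{\cC^*}$ commute with one another.
\item The joint eigenvectors of $Z_{\cC_1}$ and $Z_{\cC_2}$ in $\Ran P_\varepsilon$ form a basis labelled by $a,b=\pm1$. A closed $W_{\cC^*}$ reverses the labels of those cycles that $\cC^*$ crosses an odd number of times.
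\item Let $\xi=S_\cC\Psi$ or $\xi=W_{\cC^*}\Psi$ for an open path. If a local observable $O$ is supported at distance $d$ from the endpoints, then $\langle\xi,O\xi\rangle=\langle\Psi,O\Psi\rangle+O(d^{-\infty})$.
\item If $\cC^*$ bounds a set of vertices containing exactly one endpoint of $\cC$, then $W_{\cC^*}\Psi=\Psi$ and $W_{\cC^*}S_\cC\Psi=-S_\cC\Psi$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm1}}\label{sec:mass}

It suffices to treat $\beta<\infty$. We put $\omega=t+|m|+|U|+\beta^{-1}$.

\subsection{Reflections}

Cut the torus along two antipodal parallel lines of the dual lattice. Let $\Gamma^\lf$ be one half and let $\vartheta$ be the reflection onto the other. The cut edges $\{x,\vartheta x\}$ are pairwise disjoint, so after a gauge transformation we may assume that $u=1$ on them. Let $(c_\alpha)_{\alpha\in\mathcal{B}}$ list the operators $a^\pm_{x,\eta}$ with $x\in\Gamma^\lf$ adjacent to the cut. Let $\Theta$ be the antilinear involutive $*$-automorphism with $\Theta(a^-_{x,\eta})=\iu a^+_{\vartheta x,\eta}$ for $x\in\Gamma^\lf$. For even Hamiltonians $h,h'$ on $\Gamma^\lf$, set
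\[
H[h,h']=h+\Theta(h')-t\sum_\alpha\iu\,c_\alpha\Theta(c_\alpha).
\]
The last term is the hopping across the cut, and $H[h,h]$ is invariant under $\Theta$; compare \cite{JP,BGP2}.

We have $\Theta(n_{x,\eta})=1-n_{\vartheta x,\eta}$, $\chi_{\vartheta x}=-\chi_x$ and $\sum_{\Gamma^\lf}\chi_x=0$. Therefore $H(u)=H[h^\lf,h^\rt]$, where $h^\lf$ and $h^\rt$ are the Hamiltonians of the half $\Gamma^\lf$ in the fields $u_{xy}$ and $u'_{xy}=-u_{\vartheta x\,\vartheta y}$. Define backgrounds $u^\lf,u^\rt$ by $H(u^\lf)=H[h^\lf,h^\lf]$ and $H(u^\rt)=H[h^\rt,h^\rt]$.

A plaquette on the cut with left edge $\{x,y\}$ has flux $-u_{xy}\overline{u'_{xy}}$. It is thus a monopole exactly when $u'_{xy}=-u_{xy}$. If $u$ has $k$ monopoles on the cut, then
\begin{equation}\label{eq:count}
M(u)=\tfrac12\big(M(u^\lf)+M(u^\rt)\big)+k .
\end{equation}

\begin{proposition}[Strict reflection inequality]\label{prop:strict}
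For a suitable absolute constant $c_0>0$,
\[
F_\beta(u)\ge\tfrac12\big(F_\beta(u^\lf)+F_\beta(u^\rt)\big)+2\Delta_\beta k .
\]
\end{proposition}

The theorem follows by an extremal argument, as in \cite{MN}. Let $u$ minimize $F_\beta-\Delta_\beta M$ over the compact set of backgrounds. If $u$ has a monopole, choose a cut through it. By \eqref{eq:count} and the proposition, one of $u^\lf,u^\rt$ gives a strictly smaller value, a contradiction. Hence $M(u)=0$ and the minimum is $F^\pi_\beta$, which is \eqref{eq:mass}.

\subsection{The partition function as a scalar product}

A \emph{word} is a formal product $\Xi=O_1(\tau_1)\cdots O_n(\tau_n)$ of odd operators with times in $[0,\beta]$. For a Hamiltonian $h$ put
\[
[\Xi]_h=\Tr\big(e^{-\beta h}\,\mathbf{T}\,\Xi\big),\qquad O(\tau)=e^{\tau h}Oe^{-\tau h},
\]
where $\mathbf{T}$ is the fermionic time ordering. We extend this linearly to integrals of words. The map $\Theta$ acts on words letter by letter and conjugates coefficients. By H\"older's inequality for traces,
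\begin{equation}\label{eq:holder}
|[\Xi]_h|\le\Tr e^{-\beta h}\prod_j\|O_j\|.
\end{equation}

For $\xi=(\tau,\alpha)$ write $c_\xi=c_\alpha(\tau)$. If $\Xi,\Xi'$ are words of even length on $\Gamma^\lf$, the Dyson expansion in the hopping across the cut gives
\begin{equation}\label{eq:dyson}
[\Xi\,\Theta(\Xi')]_{H[h,h']}=\sum_{n\ge0}\frac{t^n}{n!}\int d\xi_1\cdots d\xi_n\,[\Xi\,c_{\xi_1}\cdots c_{\xi_n}]_h\,\overline{[\Xi'c_{\xi_1}\cdots c_{\xi_n}]_{h'}} .
\end{equation}
The traces on the right are over the Fock space of $\Gamma^\lf$. Indeed, the terms with odd $n$ vanish. For even $n$ one has $\prod_j\iu c_{\xi_j}\Theta(c_{\xi_j})=c_{\xi_1}\cdots c_{\xi_n}\Theta(c_{\xi_1}\cdots c_{\xi_n})$ under $\mathbf{T}$, and $\Tr(O\,\Theta(O'))=\Tr O\,\overline{\Tr O'}$ for even $O,O'$ on $\Gamma^\lf$.

Let $\mathfrak{F}$ be the fermionic Fock space over $L^2([0,\beta]\times\mathcal{B})$, with norm $\|f\|^2=\sum_n\frac1{n!}\int|f(\xi_1,\dots,\xi_n)|^2$. The antisymmetric functions
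\[
f_h(\xi_1,\dots,\xi_n)=t^{n/2}[c_{\xi_1}\cdots c_{\xi_n}]_h
\]
define a vector of $\mathfrak{F}$, by \eqref{eq:holder}. Equation \eqref{eq:dyson} gives $Z(u)=\langle f_{h^\rt},f_{h^\lf}\rangle$. The Cauchy--Schwarz inequality at this point is Lieb's inequality.

\subsection{Proof of Proposition \ref{prop:strict}}

\paragraph{An equation of motion.} Let $x,y$ be neighbours and let $H'=H(v)$ for some background $v$. We omit the spin index $\uparrow$. Put $\mathsf{d}O=[H',O]+m\chi_xO$. Then
\[
\mathsf{d}a^-_x=-U\big(n_{x,\downarrow}-\tfrac12\big)a_x^-+t\sum_{z\sim x}v_{xz}a^-_z,\qquad \{\mathsf{d}a_x^-,a^+_y\}=t\,v_{xy}.
\]
The operator $r_x=\mathsf{d}^2a^-_x-\frac14U^2a^-_x$ is odd and supported in $\Lambda_2(x)$. It vanishes for $t=0$, so $\|r_x\|\le C_1t\omega$ with an absolute constant $C_1\ge1$.

Let $I$ be a time interval, and let $\Xi$ be a word none of whose letters with times in $I$ meets $\Lambda_1(x)$. Differentiating a time-ordered product produces anticommutators at coinciding times. Since $\{a_x^-,a_y^+\}=0$, we obtain for $\tau,\tau'\in I$, in the sense of distributions,
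\begin{equation}\label{eq:eom}
\Big((\partial_\tau+m\chi_x)^2-\frac{U^2}4\Big)[a^-_x(\tau)a_y^+(\tau')\Xi]_{H'}=[r_x(\tau)a^+_y(\tau')\Xi]_{H'}+t\,v_{xy}\,\delta(\tau-\tau')[\Xi]_{H'} .
\end{equation}

\paragraph{Cells.} Choose a set $S$ of at least $k/18$ monopoles on the cut, at mutual distance at least $4$. Since $\beta\omega\ge1$, we can divide $[0,\beta]$ into intervals of equal length $\delta$ with $(4C_1)^{-1}\le\delta\omega\le(2C_1)^{-1}$. A \emph{cell} $q$ consists of a plaquette of $S$, with left edge $\{x,y\}$, and one of these intervals $I=(\tau_0,\tau_0+\delta)$. There are $n_*=|S|\beta/\delta$ cells.

Fix a real function $\Phi\in C_c^\infty(0,1)$ with $\|\Phi\|_2=1$, and put
\[
\Phi_q(\tau)=\delta^{-1/2}\Phi\Big(\frac{\tau-\tau_0}{\delta}\Big),\qquad \varphi_q=\Big((-\partial_\tau+m\chi_x)^2-\frac{U^2}4\Big)\Phi_q .
\]
Then $\|\Phi_q\|_1^2\le\delta$ and $\|\varphi_q\|_2\le C_2\delta^{-2}$, with an absolute constant $C_2\ge1$. Define
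\[
\Xi_q=\frac{t\delta^2}{C_2}\,\overline{u_{xy}}\iint\varphi_q(\tau)\Phi_q(\tau')\,a^-_x(\tau)a^+_y(\tau')\,d\tau\,d\tau',\qquad \theta=\frac{t^2\delta^2}{C_2}\le\frac14 .
\]
Let $R_q$ be the same integral with $\varphi_q(\tau)a^-_x(\tau)$ replaced by $\Phi_q(\tau)r_x(\tau)$. In the bound \eqref{eq:holder}, $R_q$ contributes a factor of at most $\theta C_1\omega\delta\le\theta/2$.

Consider a product in which each cell appears at most once, through one of $\Xi_q$, $R_q$, $\Theta(\Xi_q)$, $\Theta(R_q)$. The cells are far enough apart for \eqref{eq:eom} to apply to each of them. Integrating by parts, we may therefore substitute
\begin{equation}\label{eq:subst}
\Xi_q\to\theta+R_q\ \text{ in }[\,\cdot\,]_{H(u^\lf)},\qquad \Xi_q\to-\theta+R_q\ \text{ in }[\,\cdot\,]_{H(u^\rt)} .
\end{equation}
The signs differ because $u'_{xy}=-u_{xy}$. By invariance under $\Theta$, we may likewise substitute $\Theta(\Xi_q)\to\pm\theta+\Theta(R_q)$.

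\paragraph{An improved Cauchy--Schwarz inequality.} Let $c_\alpha=a^-_x$ and $c_{\alpha'}=a^+_y$, and define on $\mathfrak{F}$
\[
(\mathsf{k}_qf)(\xi_1,\dots,\xi_n)=\frac{\delta^2}{C_2}\,\overline{u_{xy}}\iint\varphi_q(\tau)\Phi_q(\tau')\,f\big((\tau,\alpha),(\tau',\alpha'),\xi_1,\dots,\xi_n\big)\,d\tau\,d\tau' .
\]
This is a product of two annihilation operators of norm at most one. Hence $\mathsf{k}_q^2=0$ and $\|\mathsf{k}_q+\mathsf{k}_q^*\|\le1$. Different cells involve orthogonal modes, so their operators and adjoints commute. The operators
\[
G_\pm=\prod_q\Big(1+\frac{\theta^2}4\pm\frac\theta2(\mathsf{k}_q+\mathsf{k}_q^*)\Big)
\]
are positive, commute, and satisfy $G_+G_-\ge1$. Consequently
\[
Z(u)^2\le\langle f_{h^\lf},G_-f_{h^\lf}\rangle\,\langle f_{h^\rt},G_+f_{h^\rt}\rangle .
\]
Expand the product defining $G_-$ and use \eqref{eq:dyson}. Each $\mathsf{k}_q$ becomes an insertion of $\Xi_q$, and each $\mathsf{k}_q^*$ an insertion of $\Theta(\Xi_q)$. By \eqref{eq:subst} and \eqref{eq:holder},
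\[
\langle f_{h^\lf},G_-f_{h^\lf}\rangle=\Big[\prod_q\Big(1-\frac{3\theta^2}4-\frac\theta2R_q-\frac\theta2\Theta(R_q)\Big)\Big]_{H(u^\lf)}\le\Big(1-\frac{\theta^2}4\Big)^{n_*}Z(u^\lf).
\]
In the same way, $\langle f_{h^\rt},G_+f_{h^\rt}\rangle\le(1-\theta^2/4)^{n_*}Z(u^\rt)$. Taking logarithms,
\[
F_\beta(u)-\tfrac12\big(F_\beta(u^\lf)+F_\beta(u^\rt)\big)\ge\frac{\theta^2|S|}{4\delta}\ge\frac{k}{18\cdot256\,C_1^3C_2^2}\,\frac{t^4}{\omega^3}.
\]
This proves the proposition, and with it Theorem~\ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:LY}

\subsection{A Lee--Yang lemma with local insertions}

Let $J$ be multiplication by $\chi_x$ on the one-particle space. Let $\G(g)$ be the multiplicative second quantization of a matrix $g$, so that $\Tr\G(g)=\det(1+g)$. We call $g$ a \emph{$J$-contraction} if $g^*Jg\le J$, and \emph{strict} if $J-g^*Jg$ is positive definite. If $Jh+h^*J\ge0$ and $\tau>0$, then $e^{-\tau h}$ is a $J$-contraction, and it is strict if $Jh+h^*J$ is positive definite. Note that $z^\cN=z^{L^2}\G(z^J)$, and that up to a constant
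\[
H(u)=H_{\rm hop}+m\cN+H_U,\qquad H_U=\frac U2\sum_x(\nu_x-1)^2 .
\]
The one-particle matrix of $H_{\rm hop}$ is Hermitian and anticommutes with $J$.

For the first three types of factors below, the next lemma is a version of the theorem of \cite{RMZT}. The first step of the proof is their argument, and the second is a special case of the idea of \cite{LS}. The fourth type is what we need in addition.

\begin{lemma}\label{lem:LY}
For each $\kappa>0$ there is $C_*\ge1$ with the following property. Let $T$ be a finite product of operators of the types
\begin{enumerate}
\item[(i)] $\G(g)$, with $g$ a $J$-contraction;
\item[(ii)] $z^{\nu_x}$, with $|z|\le1$;
\item[(iii)] $e^{\lambda(\nu_x-1)^2}$, with $\lambda\ge0$;
\item[(iv)] $e^{-\kappa\cN_X}(1+O)e^{-\kappa\cN_X}$, with $O$ supported in $X$, $[O,N]=0$ and $\|O\|<C_*^{-|X|}$.
\end{enumerate}
If at least one factor is of type (i) with $g$ strict, then $\Tr T\ne0$.
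\end{lemma}

\begin{proof}
We use induction on the number of factors of types (iii) and (iv).

Suppose there are none. Write the $j$-th factor from the right as $\det D_j\cdot\G(D_j^{-1}g_j)$. Here $D_j=1$, except for type (ii) at an odd site $x$, where $g_j=1$ and $D_j$ multiplies the two modes at $x$ by $z$. Then $\Tr T$ is the determinant of the linear system
\[
D_jv_j=g_jv_{j-1}\quad(1\le j\le n),\qquad v_0=-v_n .
\]
This identity is polynomial, so it also holds when some $z$ vanishes. Along a solution, $\langle v_j,Jv_j\rangle$ is non-increasing and returns to its initial value, so it is constant. By cyclicity we may take $g_1$ strict, which forces $v_0=0$. If $v_{j-1}=0$, then $D_jv_j=0$, so $v_j$ is supported on an odd site, and $\langle v_j,Jv_j\rangle=0$ gives $v_j=0$. The system has only the trivial solution, so $\Tr T\neq0$.

Next, replace a factor of type (iii) by $z^{\nu_x}$. By induction the trace has no zero for $|z|\le1$. It is therefore a nonzero multiple of $(1-\alpha z)(1-\alpha'z)$ with $|\alpha|,|\alpha'|<1$. With $s=e^{-\lambda}$, the original trace is a nonzero multiple of
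\[
1+\alpha\alpha'-s(\alpha+\alpha')=\tfrac{1+s}2(1-\alpha)(1-\alpha')+\tfrac{1-s}2(1+\alpha)(1+\alpha').
\]
The numbers $\frac{1-\alpha}{1+\alpha}$ and $\frac{1-\alpha'}{1+\alpha'}$ have positive real part, so their product is not in $(-\infty,0]$. Hence this expression is not zero.

Finally, let $f(O')$ be the trace with $1+O$ replaced by $O'$ in a factor of type (iv). By induction $f(1)\neq0$. Consider a nonzero monomial $O'=a^+_{i_1}\cdots a^+_{i_k}a^-_{j_k}\cdots a^-_{j_1}$ in the modes of $X$, and the partial isometry $s'=\sum_l|i_l\rangle\langle j_l|$. Then $\G(1+ws')$ is a polynomial of degree $k\le2|X|$ in $w$, with constant term $1$ and leading coefficient $O'$.

On the modes of $X$, the matrix $g=e^{-2\kappa J}$ satisfies $J-g^*Jg\ge1-e^{-4\kappa}$. So there is $w_0\in(0,1]$, depending only on $\kappa$, such that $e^{-\kappa\cN_X}\G(1+ws')e^{-\kappa\cN_X}$ is a nonzero multiple of a factor of type (i) for $|w|\le w_0$. By induction the polynomial $f(\G(1+ws'))$ has no zero in this disc, whence $|f(O')|\le w_0^{-2|X|}|f(1)|$. The operator $O$ is a combination of such monomials, with coefficients whose absolute values sum to at most $C^{|X|}\|O\|$. With $C_*=Cw_0^{-2}$ we get $|f(O)|<|f(1)|$, and so $f(1+O)\ne0$.
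\end{proof}

\subsection{Proof of item 1}

For $\delta>0$, let $T(z)=z^\cN e^{-\delta H_{\rm hop}}e^{-\delta H_U}$. The operator $T(0)$ has rank one and a positive eigenvalue. Together with Lemma~\ref{lem:LY}, this shows that $\Tr T(z)^n\ne0$ for $|z|<1$ and all $n$.

The roots $(\Tr T(z)^n)^{1/n}$, chosen positive at $0$, are holomorphic and uniformly bounded in the unit disc. Near $0$ they converge to the dominant eigenvalue of $T(z)$. By Vitali's theorem they converge in the whole disc to a holomorphic function $\lambda(z)$. Its modulus is $\limsup_n|\Tr T(z)^n|^{1/n}$, which is the spectral radius of $T(z)$ and is not zero.

Near $0$ all other eigenvalues are $O(|z|)$. Thus $\lambda(z)^{-n}\Tr T(z)^n-1$ vanishes to order $n$ at $0$, and it is bounded by $1+\dim\mathcal{F}_L$ in the disc. The Schwarz lemma gives
\[
\big|\lambda(z)^{-n}\Tr T(z)^n-1\big|\le(1+\dim\mathcal{F}_L)\,|z|^n\qquad\text{for all }n .
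\]
Looking at the poles of the generating function in $n$, we see that one eigenvalue of $T(z)$ equals $\lambda(z)$ and that all others have modulus at most $|z||\lambda(z)|$. On the subspace of even $N$, $T(z)$ is a polynomial in $z^2$, and the same argument gives $|z|^2|\lambda(z)|$.

Now take $\delta=1/n$ and $z=e^{-\delta m}$. As $n\to\infty$, $T(z)^n$ converges to a positive multiple of $e^{-H(u)}$. This proves uniqueness and the two gap bounds. They hold for every $t\ge0$, so the particle number of the ground state equals its value $L^2$ at $t=0$.\qed

\subsection{Decoupling, and proof of items 2 and 3}

Let $\cD=\{\zeta\in\mathbb{C}:\operatorname{dist}(\zeta,[0,1])<\kappa\}$. Given numbers $s_e\in\cD$ on the edges, let $H(u,s)$ be obtained by multiplying the hopping term of each edge $e$, in both directions, by $s_e$.

\begin{proposition}\label{prop:zero}
There is $\kappa>0$, depending only on $t$ and $m$, such that for all $\beta\in\mathbb{N}$
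\begin{equation}\label{eq:trace}
\Tr\prod_{j=1}^\beta I_j\,e^{-H(u,s^j)}\ne0 .
\end{equation}
Here the $s^j$ are arbitrary, and each $I_j$ is a product over disjoint sets $X$ of operators $\zeta^{\cN_X}$ with $\zeta\in\cD$, or $1+O$ with $O$ as in Lemma~\ref{lem:LY}(iv).
\end{proposition}

\begin{proof}
Let $\theta=(2\tau-1)\kappa$ and $Y(\tau)=e^{\theta\cN}e^{-\tau H(u,s)}e^{\kappa\cN}$. Then $Y(0)=1$ and
\[
e^{-H(u,s)}=e^{-\kappa\cN}Y(1)e^{-\kappa\cN},\qquad \partial_\tau Y=-\big(e^{\theta\cN}H(u,s)e^{-\theta\cN}-2\kappa\cN\big)Y .
\]
The generator is the sum of $H_U$, a constant, and the quadratic operator with matrix $\tilde h=e^{2\theta J}h(s)+(m-2\kappa)J$, where $h(s)$ is the hopping matrix. The matrix $e^{2\theta J}h(s)$ differs by $O(t\kappa)$ from $h(\operatorname{Re}s)$, which is Hermitian and anticommutes with $J$. Hence $J\tilde h+\tilde h^*J\ge m$ for small $\kappa$.

By the Trotter formula, $Y(1)$ is, up to a positive factor, a locally uniform limit of products of strict factors of type (i) and factors of type (iii). Since $|\zeta|<e^{2\kappa}$ on $\cD$, each $e^{-\kappa\cN}I_je^{-\kappa\cN}$ is a product of factors of types (ii) and (iv). By Lemma~\ref{lem:LY}, the trace is a locally uniform limit of zero-free holomorphic functions of $(s,\zeta,O)$ on a connected open set. It is positive at $s=1$, $\zeta=1$, $O=0$. Hurwitz's theorem completes the proof.
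\end{proof}

We fix this $\kappa$. Applying the Riemann mapping theorem and the Schwarz lemma in each variable, we find $\rho<1$ such that
\begin{equation}\label{eq:schwarz}
|f(1,\dots,1)|\le\rho^k\sup|f|
\end{equation}
for every holomorphic $f$ on $\cD^k$ that vanishes whenever one of its arguments is $0$.

A \emph{probe} of depth $k$ at $(x,\tau)$, with parameters $\zeta\in\cD^k$, modifies the trace $\Tr e^{-\beta H(u)}$ as follows. At the integer time $\tau$ we insert a number-conserving operator $O$ supported in $X=\Lambda_R(x)$. For $j=1,\dots,k$ we insert $\zeta_j^{\cN_{\Lambda_{R+j}(x)}}$ at the times $\tau\pm j$. Between these two times we put $s_e=\zeta_j$ on the edges leaving $\Lambda_{R+j}(x)$. The probe occupies the region $\Lambda_{R+k+1}(x)\times[\tau-k,\tau+k]$, and we assume that $2(R+k+1)<L$ and $2k<\beta$.

If $\zeta_j=0$, then the square $\Lambda_{R+j}(x)$ is projected onto $\phi_0$ at the times $\tau\pm j$, and it is decoupled from its complement in between. The trace then factorizes:
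\begin{equation}\label{eq:factor}
\text{trace}=\text{(inner factor)}\times\text{(outer factor)} .
\end{equation}
The inner factor is linear in $O$. Apart from $O$, it depends only on $\zeta_1,\dots,\zeta_{j-1}$ and on $u$ in that square. The outer factor does not depend on $O$. This remains true in the presence of other probes occupying disjoint regions.

With a single probe present, let $o(\zeta)$ be the trace with $O$ inserted, divided by the trace with $1$ inserted. By Proposition~\ref{prop:zero}, $o$ is holomorphic and $|o(\zeta)|\le C_*^{|X|}\|O\|$. Its value at $\zeta=(1,\dots,1)$ is the Gibbs expectation of $O$.

Suppose that $u=u'$ in $\Lambda_{R+k}(x)$. By \eqref{eq:factor}, the two functions $o$ agree whenever some $\zeta_j$ vanishes. Applying \eqref{eq:schwarz} and letting $\beta\to\infty$, we obtain
\begin{equation}\label{eq:local}
|\langle\psi_u,O\psi_u\rangle-\langle\psi_{u'},O\psi_{u'}\rangle|\le2C_*^{|X|}\rho^k\|O\| .
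\end{equation}

Two backgrounds with the same fluxes are gauge equivalent in every square of side $L-1$. Applying \eqref{eq:local} to each term of the Hamiltonian, with $R=1$ and $k=L/2-3$, proves item 2.

By item 1 and Theorem~\ref{thm1}, the spectrum of $H$ on the orthogonal complement of $\Ran P$ in $\Hph$ lies above $E^\pi+2\min\{m,\Delta\}$. With item 2, this gives the gap in item 3.

Now let $O$ be a local observable supported in $\Lambda_R(x)$. It commutes with the holonomies along straight cycles that avoid this square, so it is diagonal in the basis $\Omega_{ab}$. By \eqref{eq:iota}, for $\sigma=\sigma_{ab}$,
\[
\langle\Omega_{ab},O\,\Omega_{ab}\rangle=\langle\psi_\sigma,O_\sigma\psi_\sigma\rangle,\qquad O_\sigma=\sum_{X\subset\Lambda_{R+1}(x)}\langle\sigma|Q_XO|\sigma\rangle .
\]
The fermionic operator $O_\sigma$ is supported in $\Lambda_{R+1}(x)$, and it depends only on $\sigma$ near this square. Choose the four representatives equal in $\Lambda_{L/2-1}(x)$, and apply \eqref{eq:local} to the number-conserving part of $O_\sigma$. This completes the proof of item 3.\qed

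\subsection{Proof of item 4: the Peierls bound}

Let $\cU$ be the spectral flow of Appendix~\ref{app}, with gap parameter $m$, along the path that increases the hopping from $0$ to $t$. It is quasi-local and commutes with $N$, all $Q_x$ and all $\hat\sigma^3_e$. Hence $\cU=\bigoplus_\sigma\cU_\sigma$. By item 1, $\cU_\sigma\phi_0$ is a multiple of $\psi_\sigma$, and so $P=\cU P_\tc\,\cU^*$.

Fix $\sigma$, write $\langle\cdot\rangle$ for the expectation in $\psi_\sigma$, and put
\[
K=H(\sigma)-E(\sigma),\qquad \widetilde K=\cU_\sigma^*K\,\cU_\sigma .
\]
Then $\widetilde K\phi_0=0$, and $\widetilde K\ge m$ on $\phi_0^\perp$. We shall prove that
\begin{equation}\label{eq:goal}
\widetilde K\ge c\,\cN
\end{equation}
uniformly in $\sigma$ and in $L\ge L_0$. Since $E(\sigma)\ge E^\pi+\Delta M(\sigma)$, this implies \eqref{eq:Peierls}.

We use the following conditional expectation. Let $\Pi_X$ be the projection onto $\ker\cN_X$. For an even operator $O$, let $\E_XO$ be the even operator supported in $X$ such that $\Pi_{X^c}O\Pi_{X^c}=(\E_XO)\Pi_{X^c}$. The map $\E_X$ is positive and contractive, fixes operators supported in $X$, and does not enlarge supports. It preserves the properties $[O,N]=0$ and $O\phi_0=0$.

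\paragraph{Step 1: many probes.} Let $R\ge2$ be a large integer, and put
\[
k=R^3,\qquad \ell=3R^3,\qquad C_R=C_*^{2(2R+1)^2},\qquad \epsilon_R=C_R\rho^k=O(R^{-\infty}).
\]
Assume that $L\ge2R^{10}$. Let $x_1,\dots,x_r$ be at mutual distance at least $\ell$. Let $O_i$ be number-conserving operators supported in $\Lambda_R(x_i)$, with $0\le O_i\le\frac14$. We claim that
\begin{equation}\label{eq:weak}
\sum_iO_i\le2\ell K+\sum_i\big(4\langle O_i\rangle+2\epsilon_R\big).
\end{equation}

Take $\beta=n\ell$ and place a probe of depth $k$ at each point $(x_i,j\ell)$, $1\le j\le n$. These probes occupy disjoint regions. Each has its own parameters $\zeta\in\cD^k$ and $w\in\mathbb{C}$, and inserts the operator $1+w(O_i-o(\zeta))$, where $o$ is the single-probe ratio for $O_i$. By Proposition~\ref{prop:zero}, the resulting trace $\mathcal{Z}$ is nonzero as long as every $w$ satisfies $|w|<1/C_R$.

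Freeze all probes but one, and write $\mathcal{Z}=\mathcal{Z}_0(\zeta)+w\mathcal{Z}_1(\zeta)$. The absence of zeros gives $\mathcal{Z}_0\ne0$ and $|\mathcal{Z}_1/\mathcal{Z}_0|\le C_R$. By \eqref{eq:factor} and the subtraction of $o(\zeta)$, $\mathcal{Z}_1$ vanishes whenever some $\zeta_j=0$. So \eqref{eq:schwarz} shows that $\mathcal{Z}\ne0$ for $\zeta=(1,\dots,1)$ and all $|w|<1/\epsilon_R$.

This argument used nothing about the frozen probes except that $\mathcal{Z}$ has no zeros in the variables of the remaining one. It can therefore be repeated for each probe in turn. We conclude that $\mathcal{Z}\neq0$ when all $\zeta_j$ equal $1$ and all $w$ satisfy $|w|<1/\epsilon_R$.

Set all $w$ equal. Then $\mathcal{Z}$ is a polynomial of degree at most $nr$ with no zero in that disc, so $|\mathcal{Z}(1)|\le(1+\epsilon_R)^{nr}\mathcal{Z}(0)$. Writing $\langle\cdot\rangle_\beta$ for the Gibbs expectation, this says that
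\[
\Tr\big(Y_\beta e^{-\ell K}\big)^n\le(1+\epsilon_R)^{nr}\Tr e^{-n\ell K},\qquad Y_\beta=\prod_i\big(1+O_i-\langle O_i\rangle_\beta\big)>0 .
\]
The left side is at least $\|e^{-\ell K/2}Y_\beta e^{-\ell K/2}\|^n$. Taking $n$-th roots and letting $n\to\infty$ gives $Y_\infty\le(1+\epsilon_R)^re^{\ell K}$. The logarithm is operator monotone and the $O_i$ commute, so
\[
\sum_i\log\big(1+O_i-\langle O_i\rangle\big)\le\ell K+r\epsilon_R .
\]
Since $\log(1+v-v')\ge v/2-2v'$ for $v,v'\in[0,\frac14]$, the claim \eqref{eq:weak} follows.

\paragraph{Step 2: a bound at one scale.} Let $p_x=\frac18\,\cU_\sigma\nu_x\cU_\sigma^*$ and $O_x=\E_{\Lambda_R(x)}p_x$, so that $0\le O_x\le\frac14$. Quasi-locality gives $\|O_x-p_x\|=O(R^{-\infty})$. As $\langle p_x\rangle=0$, also $\langle O_x\rangle=O(R^{-\infty})$.

Let $Y$ be a square with $R^{10}$ sites on each side. Split it into at most $\ell^2$ subsets whose points are at mutual distance at least $\ell$, and add the inequalities \eqref{eq:weak}. After conjugation with $\cU_\sigma$ we get
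\[
\tfrac18\cN_Y\le2\ell^3\widetilde K+R^{20}\,O(R^{-\infty}).
\]
Thus, for large $R$, we have $\widetilde K\ge2\gamma_R\cN_Y-m$ with $\gamma_R=(32\ell^3)^{-1}=(864R^9)^{-1}$. On $\phi_0^\perp$ we add the inequality $\widetilde K\ge m$. Both $\widetilde K$ and $\cN_Y$ annihilate $\phi_0$, so $\widetilde K\ge\gamma_R\cN_Y$ on all of $\mathcal{F}_L$. Applying $\E_Y$ and summing over all translates of $Y$ yields
\begin{equation}\label{eq:avg}
\overline\E\widetilde K\ge\gamma_R\,\cN,\qquad \overline\E=R^{-20}\sum_Y\E_Y .
\end{equation}

\paragraph{Step 3: removing the average.} Write $H(\sigma)=\sum_xh_x$ as a sum of local terms, and let $\mathcal{I}$ be the filter of Appendix~\ref{app} for $H(\sigma)$, with gap parameter $m$. Then
\[
\widetilde K=\sum_xg_x,\qquad g_x=\cU_\sigma^*\,\mathcal{I}(h_x)\,\cU_\sigma-\langle h_x\rangle .
\]
Each $g_x$ is almost local at $x$, and it annihilates $\phi_0$ because $\mathcal{I}(h_x)$ commutes with the ground state projection. Telescoping the operators $\E_{\Lambda_r(x)}g_x$ gives $g_x=\sum_{r\ge0}g_{x,r}$. Here $g_{x,r}$ is self-adjoint, is supported in $\Lambda_r(x)$, annihilates $\phi_0$, and has norm $O((1+r)^{-\infty})$.

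We have $\E_Yg_{x,r}=g_{x,r}$ if $Y$ contains $\Lambda_r(x)$, and $\E_Yg_{x,r}=0$ if the two are disjoint. At least $(R^{10}-2r)_+^2$ translates contain $\Lambda_r(x)$, and at most $(R^{10}+2r)^2$ meet it. Therefore
\[
\|\overline\E g_{x,r}-g_{x,r}\|\le CR^{-10}(1+r)^2\|g_{x,r}\| .
\]
An even self-adjoint operator $O$ that is supported in $X$ and annihilates $\phi_0$ satisfies $\pm O\le\|O\|(1-\Pi_X)\le\|O\|\cN_X$. Summing over $x$ and $r$ gives $\overline\E\widetilde K-\widetilde K\le CR^{-10}\cN$, with $C$ independent of $R$. Together with \eqref{eq:avg},
\[
\widetilde K\ge\Big(\frac1{864R^9}-\frac C{R^{10}}\Big)\cN .
\]
Fixing $R$ large proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm2}.\qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec:stab}

\subsection{A relative bound}

Let $P_{x,r}$ be the projection in $\mathcal{H}_L$ onto the vectors with $\nu_y=0$, $A_y=1$ and $B_p=-1$ for all $y\in\Lambda_r(x)$ and all plaquettes $p$ attached to these vertices. Put $r_*=\lfloor L/4\rfloor$. If $O$ is even and supported in $\Lambda_r(x)$ with $r\le r_*$, then
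\begin{equation}\label{eq:LTQO}
P_{x,r+1}OP_{x,r+1}=\langle O\rangle_\tc P_{x,r+1},\qquad \|OP_{x,r+1}\|=\|OP_\tc\| .
\end{equation}
This is the local topological order of the toric code \cite{BHM}. Indeed, the projections reduce the fermionic part of $O$ to its expectation in $\phi_0$. A product of Pauli matrices in the square either anticommutes with some $A_y$ or $B_p$ from $\Lambda_{r+1}(x)$, or is proportional to a product of them. The second identity is the first one applied to $O^*O$.

The next lemma is a form of the relative bound of \cite{BHM,MZ}.

\begin{lemma}\label{lem:rel}
Let $\Phi_x$, $x\in\Gamma_L$, be self-adjoint gauge-invariant operators that commute with $P_\tc$. Put $\alpha_k=\max_x\|\Phi_x\|_{x,k}$ and $\Phi=\sum_x(\Phi_x-\langle\Phi_x\rangle_\tc)$. Then $\|\Phi P_\tc\|\le C_k\alpha_kL^{2-k}$ for all $k$. On the orthogonal complement of $\Ran P_\tc$ in $\Hph$, we have $\pm\Phi\le C\alpha_5H_\tc$.
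\end{lemma}

\begin{proof}
Fix $x$ and let $\Phi'=\Phi_x-\langle\Phi_x\rangle_\tc$. Approximating $\Phi_x$ in $\Lambda_{r_*}(x)$ and using \eqref{eq:LTQO}, we get
\[
\|\Phi'P_\tc\|=\|P_\tc\Phi'P_\tc\|\le2\alpha_k(1+r_*)^{-k}.
\]
This proves the first claim. Approximating in $\Lambda_r(x)$ and using the second identity in \eqref{eq:LTQO} gives $\|\Phi'P_{x,r+1}\|\le4\alpha_5(1+r)^{-5}$ for $r\le r_*$.

The projections $E_0=1-P_{x,1}$, $E_r=P_{x,r}-P_{x,r+1}$ for $1\le r\le r_*$, and $E_{r_*+1}=P_{x,r_*+1}$ are mutually orthogonal and sum to $1$. They satisfy $\|E_r\Phi'E_{r'}\|\le C\alpha_5(1+\max\{r,r'\})^{-5}$. By the Schur test,
\[
\pm\Phi'\le C\alpha_5\sum_{r=0}^{r_*+1}(1+r)^{-4}E_r .
\]
On $\Hph$ and for $r\le r_*$, the projection $E_r$ is bounded by the sum of the terms of $H_\tc$ attached to $\Lambda_{r+1}(x)$. Summing over $x$ gives $\pm\Phi\le C\alpha_5(H_\tc+L^{-2})$ on $\Hph$. Finally, $H_\tc\ge1$ on the complement of $\Ran P_\tc$.
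\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Let $c$ be the constant in \eqref{eq:Peierls} and put $\gamma=c/2$. Changing the sign of $V$ if necessary, we take $\varepsilon\in[0,1]$. Let $\Gamma(\varepsilon)$ be the difference between the fifth and the fourth eigenvalue of $H+\varepsilon V$ in $\Hph$. By Theorem~\ref{thm2}, for large $L$ we have $\Gamma(0)>\gamma$ and $P_0=P$.

Let $\mathcal{I}_\varepsilon$ and $\cV_\varepsilon$ be the filter and the spectral flow of $H+\varepsilon V$, with gap parameter $\gamma$. Write $H=\sum_xh_x$ with gauge-invariant local terms, and put
\[
\cW=\cV_\varepsilon\,\cU,\qquad \Phi_x=\cU^*\big(\cV_\varepsilon^*\,\mathcal{I}_\varepsilon(h_x+\varepsilon v_x)\,\cV_\varepsilon-\mathcal{I}_0(h_x)\big)\,\cU .
\]
These operators are gauge invariant, and
\[
\cW^*(H+\varepsilon V)\cW=\cU^*H\,\cU+\sum_x\Phi_x .
\]
By (A3) of the appendix, $\|\Phi_x\|_{x,k}\le C_k\varepsilon$.

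Suppose that $\Gamma\ge\gamma$ on $[0,\varepsilon]$. By (A1), applied in $\Hph$, we have $P_\varepsilon=\cW P_\tc\cW^*$, and each $\Phi_x$ commutes with $P_\tc$. Let $e=E^\pi+\sum_x\langle\Phi_x\rangle_\tc$. Lemma~\ref{lem:rel} and Theorem~\ref{thm2} show that $\cW^*(H+\varepsilon V)\cW$ equals $e+O(L^{-\infty})$ on $\Ran P_\tc$, and that on the orthogonal complement in $\Hph$
\[
\cW^*(H+\varepsilon V)\cW\ge e+(c-C\varepsilon)H_\tc .
\]
The constants here depend on $\gamma$, but not on $\varepsilon$ or $L$. Choose $\varepsilon_0\le1$ with $C\varepsilon_0\le c/4$. For large $L$ and $\varepsilon\le\varepsilon_0$, we have shown that $\Gamma\ge\gamma$ on $[0,\varepsilon]$ implies $\Gamma(\varepsilon)\ge\frac34c-O(L^{-\infty})>\gamma$. Since $\Gamma$ is continuous, $\Gamma>\gamma$ on all of $[0,\varepsilon_0]$. This proves items 1 and 2.

If $O$ is a local observable near $x$, then $\cW^*O\cW$ is almost local at $x$. Approximating it in $\Lambda_{r_*}(x)$ and using \eqref{eq:LTQO} proves item 3.\qed

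\subsection{Proof of Theorem \ref{thm4}}

After conjugation with $\cW$, the statements concern $\Ran P_\tc$ and the operators $\hat Z_\cC$, $\hat X_{\cC^*}$ and $\mu_x\hat Z_\cC\mu_y$. For closed paths, the first two commute with all $\nu_x$, $A_x$ and $B_p$, and hence with $P_\tc$. The rest of items 1 and 2 follows from the Pauli relations and from the fact that $a,b$ label the four $\pi$-flux classes.

An open string changes the values of $\nu_x$, $A_x$ and $B_p$ only at its endpoints. Let $z$ be a vertex in the support of $O$. For a suitable $r\le r_*$ of order $d$, both $\cW^*\xi$ and $\cW^*\Psi$ lie in the range of $P_{z,r+1}$. Approximating $\cW^*O\cW$ in $\Lambda_r(z)$ and using \eqref{eq:LTQO} proves item 3.

Finally, if $\cC^*$ bounds the set $X$, then $\hat X_{\cC^*}=\prod_{x\in X}A_x$. This operator equals $1$ on $\Ran P_\tc$. It anticommutes with $\mu_x\hat Z_\cC\mu_y$ when exactly one of $x,y$ belongs to $X$. This proves item 4.\qed

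\appendix

\section{Filters and the spectral flow}\label{app}

We state the facts about quasi-adiabatic continuation \cite{HW} that were used above. Let $H_s=\sum_xh_x(s)$, $0\le s\le1$. The terms $h_x(s)$ are assumed even, self-adjoint, affine in $s$, uniformly bounded, and supported in squares of fixed size around $x$. For a gap parameter $\gamma>0$, there are bounded real functions $w$ and $W$, decaying faster than any power, with $\int w=1$, such that the filter and the spectral flow
\[
\mathcal{I}_s(O)=\int w(\tau)\,e^{\iu\tau H_s}Oe^{-\iu\tau H_s}\,d\tau,\qquad
\partial_s\cV_s=\iu\Big(\int W(\tau)\,e^{\iu\tau H_s}(\partial_sH_s)e^{-\iu\tau H_s}\,d\tau\Big)\cV_s,
\]
with $\cV_0=1$, have the following properties.
\begin{enumerate}
\item[(A1)] Suppose that, in a subspace invariant under all $H_s$, a fixed number of lowest eigenvalues is separated from the others by at least $\gamma$ for $0\le s\le s_1$. Then for these $s$ the corresponding spectral projection is $P_s=\cV_sP_0\cV_s^*$. It commutes with $\mathcal{I}_s(O)$ for every self-adjoint $O$ that leaves the subspace invariant.
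\item[(A2)] Without any assumption on the spectrum, $\cV_s$ is quasi-local and $\mathcal{I}_s(h_x(s))$ is almost local at $x$.
\item[(A3)] Without any assumption on the spectrum, $\partial_s\big(\cV_s^*\,\mathcal{I}_s(h_x(s))\,\cV_s\big)$ is almost local at $x$.
\end{enumerate}
All constants depend only on $\gamma$ and on the range and the norms of the $h_x(s)$. It is clear from the definitions that $\mathcal{I}_s(H_s)=H_s$, and that $\cV_s$ commutes with every operator that commutes with all $H_s$.

Properties (A1) and (A2) are proved in \cite{BMNS,NSY}, and in \cite{NSYf} for even fermionic interactions. Property (A3) follows from the same estimates. Indeed, for $\alpha_\tau(O)=e^{\iu\tau H_s}Oe^{-\iu\tau H_s}$, Duhamel's formula reads
\[
\partial_s\alpha_\tau(O)=\iu\int_0^\tau\alpha_{\tau'}\big([\partial_sH_s,\alpha_{\tau-\tau'}(O)]\big)\,d\tau' .
\]
The Lieb--Robinson bound gives $\|\alpha_\tau(O)\|_{x,k}\le C(1+|\tau|)^{k'}\|O\|_{x,k'}$ for a suitable $k'$, and this growth is absorbed by the decay of $w$. The commutator with a sum of almost local terms, such as $\partial_sH_s$ or the generator of $\cV_s$, preserves almost locality.

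\end{document}
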